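\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\cP}{\mathcal P}
\newcommand{\case}[2]{\smallskip\textbf{\textsf{Case #1}} (#2).}
\tikzset{vtx/.style = {fill, circle, inner sep = 1.5pt}}

\title{A short proof of the Murty--Simon conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Fox recently proved the Murty--Simon conjecture: a diameter-$2$-critical graph on $n$ vertices has at most $\floor{n^2/4}$ edges, and the balanced complete bipartite graph is the unique extremal graph. We give a much shorter proof. After covering the edges that lie in triangles by a minimal family of critical paths, we obtain the bound from one injection and one double count. The same count also leads to the equality case.
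\end{abstract}

\maketitle

\section{Introduction}

Among triangle-free graphs on $n$ vertices, the largest number of edges is $\floor{n^2/4}$, and it is attained only by $K_{\ceil{n/2}, \floor{n/2}}$. This is Mantel's theorem \cite{Man07}. The Murty--Simon conjecture draws the same conclusion for \emph{diameter-$2$-critical} graphs, meaning graphs of diameter $2$ in which the deletion of any edge increases the diameter. These include all maximal triangle-free graphs on at least three vertices, as well as many graphs with triangles.

The bound was conjectured by Plesn\'ik \cite{Ple75} and, together with the equality case, by Murty and Simon (see \cite{CH79}). After weaker bounds had been obtained in \cite{Ple75, CH79, Fan87}, F\"uredi \cite{Fur92} used the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS78} to settle the conjecture for all $n$ above a tower-type threshold. Work on special classes of graphs is surveyed in \cite{HHMY15}. The conjecture was proved for every $n$ by Das and Fox \cite{DF26}, building on a proof of the bound found by GPT-5.6 Sol.

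Das and Fox fix a maximal matching and classify the components of an auxiliary graph formed from the edges and critical non-edges. A case analysis at the leaves of the tree components produces `switch exits,' which they count in a second auxiliary graph. They then vary the matching to treat the equality case. Here we prove their theorem by comparing vertex degrees directly, with no matchings and no analysis of components.

\begin{theorem}[Das--Fox \cite{DF26}] \label{thm:main}
Let $G$ be a diameter-$2$-critical graph with $n \geq 3$ vertices. Then $e(G) \leq \floor{n^2/4}$, with equality if and only if $G$ is $K_{\ceil{n/2}, \floor{n/2}}$.
\end{theorem}

A \emph{$2$-path} is a path with two edges. It is \emph{critical} if its endpoints are nonadjacent and its middle vertex is their only common neighbor. The only property of diameter-$2$-critical graphs that we need is the following standard one (see, e.g., \cite[Lemma 2.2]{DF26}):
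\begin{equation}
\text{every edge that lies in a triangle also lies on a critical $2$-path.} \tag{$*$} \label{eqn:star}
\end{equation}
The two halves of Theorem \ref{thm:main} correspond to the next two lemmas.

\begin{lemma} \label{lem:bound}
If an $n$-vertex graph $G$ satisfies \eqref{eqn:star}, then $e(G) \leq \floor{n^2/4}$.
\end{lemma}

\begin{lemma} \label{lem:equality}
If an $n$-vertex graph $G$ satisfies \eqref{eqn:star} and $e(G) = \floor{n^2/4}$, then $G$ has no triangles.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} from Lemmas \ref{lem:bound} and \ref{lem:equality}]
To check \eqref{eqn:star}, let $xy$ be an edge in a triangle. Some two vertices $a$ and $b$ have distance more than $2$ in $G - xy$, so every path of length at most $2$ between them in $G$ uses $xy$. Because of the triangle, $\{a, b\} \neq \{x, y\}$, and hence $a$ and $b$ are nonadjacent. They are therefore joined by a $2$-path through $xy$. This path is critical, since distinct $2$-paths with the same endpoints share no edge.

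Lemma \ref{lem:bound} now gives the bound. If it is attained, then $G$ is $K_{\ceil{n/2}, \floor{n/2}}$ by Lemma \ref{lem:equality} and Mantel's theorem. Conversely, this graph is diameter-$2$-critical and has $\floor{n^2/4}$ edges.
\end{proof}

Several ingredients of our proof come from earlier work. The plan of discarding edges to break critical paths, and then comparing the remaining edges with non-edges, is F\"uredi's \cite{Fur92}. Charging an edge to the endpoints of a critical path was used for graphs with a dominating edge by Hanson and Wang \cite{HW03} and by Dailly, Foucaud, and Hansberg \cite{DFH19}, from whom we borrow the term \emph{free non-edge}. Case 2 of Lemma \ref{lem:local} adapts a step of Das and Fox \cite[Lemma 2.11, Case 2b]{DF26}, who exploit an edge lying on just one critical path, and we also follow them in reducing the equality case to Mantel's theorem. The new point is to pass to a \emph{minimal} covering family of critical paths. Within such a family, \emph{every} path has an edge of its own, and this yields an inequality between the degrees at the two ends of any edge. (We do not recover the refinement of the bound in terms of maximal matchings given in \cite[Lemma 1.2]{DF26}.)

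Lemma \ref{lem:bound} is proved in Section \ref{sec:bound}, and Lemma \ref{lem:equality} in Section \ref{sec:equality}.

\subsection*{AI Statement} The argument below was found and written up by an AI system, with the paper \cite{DF26} as its starting point.

\section{Proof of the upper bound} \label{sec:bound}

For the rest of the paper, $G$ is a graph with $n$ vertices and $e$ edges that satisfies \eqref{eqn:star}.

\subsection{Setup}

Let $\cP$ be a family of critical $2$-paths that covers every edge lying in a triangle, and that is minimal under inclusion with this property. By minimality, each path of $\cP$ has an edge lying on no other path of $\cP$. Choose one such edge from each path and color it \emph{red}. Color all remaining edges of $G$ \emph{blue}. Then:
\begin{itemize}
\item[(P1)] Each red edge lies on exactly one path of $\cP$, and each path of $\cP$ has one red edge and one blue edge.
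\end{itemize}
Call a non-edge \emph{free} if its two vertices are not the endpoints of a path of $\cP$. A critical $2$-path is the only $2$-path between its endpoints, so:
\begin{itemize}
\item[(P2)] If $(a, m, b)$ is a $2$-path not in $\cP$ and $ab$ is a non-edge, then $ab$ is free.
\end{itemize}
For each vertex $v$, let
\[d(v) = \#\{\text{blue edges at } v\} \qquad \text{and} \qquad f(v) = 1 + \#\{\text{free non-edges at } v\}.\]
There are $e - \abs{\cP}$ blue edges and $\binom{n}{2} - e - \abs{\cP}$ free non-edges, so
\begin{equation} \label{eqn:total}
\sum_v \bigl(f(v) - d(v)\bigr) = n + 2\left(\binom{n}{2} - e - \abs{\cP}\right) - 2(e - \abs{\cP}) = n^2 - 4e.
\end{equation}
We must show that this sum is nonnegative.

\subsection{A local inequality}

The following lemma is the main step. Its second assertion is needed only for the equality case.

\begin{lemma} \label{lem:local}
If $x$ and $y$ are adjacent, then $f(y) \geq d(x)$. The inequality is strict if $xy$ is red and $x$ is an endpoint of the path of $\cP$ containing $xy$.
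\end{lemma}

\begin{proof}
To each blue neighbor $u$ of $x$ we assign a vertex $u'$, aiming to make $yu'$ a free non-edge (see Figure \ref{fig:injection}).

\case{1}{$u$ is not adjacent to $y$} Put $u' = u$. By (P2), $yu'$ is a free non-edge unless $u = y$ or $(y, x, u) \in \cP$.

\case{2}{$u$ is adjacent to $y$} The edge $xu$ lies in a triangle, and hence on some path $P \in \cP$. Let $u'$ be the third vertex of $P$, and let $m \in \{x, u\}$ be its middle vertex. As $xu$ is blue, $mu'$ is red. Since $y$ is adjacent to both $x$ and $u$, it is not on $P$. It is also not adjacent to $u'$, or it would be a second common neighbor of the endpoints of $P$. The $2$-path $(y, m, u')$ differs from $P$ but contains its red edge, so it is not in $\cP$. By (P2), $yu'$ is a free non-edge.

\smallskip
The map $u \mapsto u'$ is injective. Indeed, in Case 1 the pair $xu'$ is a blue edge, and $u = u'$. In Case 2 the pair $xu'$ is either the red edge of $P$ or the non-edge between the endpoints of $P$. Either one determines $P$, and therefore $u$.

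It remains to count the exceptions in Case 1, using (P1). If $xy$ is blue, then $(y, x, u)$ has no red edge, so the only exception is $u = y$. If $xy$ is red, then $u \neq y$, and an exception occurs only when $(y, x, u)$ is the unique path of $\cP$ containing $xy$. So there is always at most one exception, and there is none under the hypothesis of the second assertion. Since $f(y) - 1$ counts the free non-edges at $y$, both assertions follow.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\begin{scope}
\node [vtx, label = below: {$x\vphantom{u'}$}] (x) at (0, 0) {};
\node [vtx, label = below: {$u = u'$}] (u) at (1.5, 0) {};
\node [vtx, label = above: {$y$}] (y) at (0.75, 1.4) {};
\draw [gray] (x) -- (y);
\draw [blue] (x) -- (u);
\draw [dashed] (y) -- (u);
\end{scope}
\begin{scope}[xshift = 5.2cm]
\node [vtx, label = below: {$x$}] (x) at (0, 0) {};
\node [vtx, label = below: {$u$}] (u) at (1.5, 0) {};
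\node [vtx, label = above: {$y$}] (y) at (0.75, 1.4) {};
\node [vtx, label = left: {$u'$}] (w) at (-1.2, 0.6) {};
\draw [gray] (x) -- (y) -- (u);
\draw [blue] (x) -- (u);
\draw [red, line width = 2pt] (x) -- (w);
\draw [dashed] (y) -- (w);
\end{scope}
\begin{scope}[xshift = 8.9cm]
\node [vtx, label = below: {$x$}] (x) at (0, 0) {};
\node [vtx, label = below: {$u$}] (u) at (1.5, 0) {};
\node [vtx, label = above: {$y$}] (y) at (0.75, 1.4) {};
\node [vtx, label = right: {$u'$}] (w) at (2.7, 0.6) {};
\draw [gray] (x) -- (y) -- (u);
\draw [blue] (x) -- (u);
\draw [red, line width = 2pt] (u) -- (w);
\draw [dashed] (y) -- (w);
\end{scope}
\end{tikzpicture}
\caption{Case 1 (left), and Case 2 with $m = x$ (center) and $m = u$ (right). The edge $xu$ is blue, the heavy edges are red, and the edges at $y$ may have either color. The non-edge $yu'$ is dashed.} \label{fig:injection}
\end{figure}

\subsection{Summing over the vertices}

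We now know that $f(y)$ is at least the blue degree of every blue neighbor of $y$. That this forces $\sum_v f(v) \geq \sum_v d(v)$ is a form of the friendship paradox \cite{Fel91, CKN21}. We prove it in a way that keeps track of the slack. For each integer $t \geq 1$, let
\[X_t = \{v : f(v) < t \leq d(v)\} \qquad \text{and} \qquad Y_t = \{v : d(v) < t \leq f(v)\}.\]
A vertex $v$ lies in exactly $\max\{f(v) - d(v), 0\}$ of the sets $Y_t$ and exactly $\max\{d(v) - f(v), 0\}$ of the sets $X_t$. So \eqref{eqn:total} becomes
\begin{equation} \label{eqn:levels}
n^2 - 4e = \sum_{t \geq 1} \bigl(\abs{Y_t} - \abs{X_t}\bigr).
\end{equation}

\begin{lemma} \label{lem:levels}
Every blue neighbor of a vertex of $X_t$ lies in $Y_t$, and $\abs{Y_t} - \abs{X_t} \geq \abs{Y_t}/t$.
\end{lemma}

\begin{proof}
If $x \in X_t$ and $xy$ is blue, then Lemma \ref{lem:local}, applied in both directions, gives
\[d(y) \leq f(x) < t \leq d(x) \leq f(y),\]
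so $y \in Y_t$. Blue degrees are at least $t$ in $X_t$ and at most $t - 1$ in $Y_t$. Counting the blue edges between these sets gives $t\abs{X_t} \leq (t - 1)\abs{Y_t}$, which rearranges to the stated inequality.
\end{proof}

Thus every term on the right of \eqref{eqn:levels} is nonnegative. Hence $e \leq n^2/4$, which proves Lemma \ref{lem:bound}.

\section{The equality case} \label{sec:equality}

We keep the notation of Section \ref{sec:bound} and now assume that $e = \floor{n^2/4}$, so that $n^2 - 4e \leq 1$.

\begin{lemma} \label{lem:common}
If $\cP$ is nonempty, then some vertex lies on every path of $\cP$.
\end{lemma}

\begin{proof}
Write $h = f - d$. Each red edge $xy$ contains an endpoint of its path in $\cP$, so applying Lemma \ref{lem:local} in both directions gives
\begin{equation} \label{eqn:red}
h(x) + h(y) \geq 1.
\end{equation}
In particular, $h$ is positive somewhere, so $Y_t \neq \emptyset$ for some $t$. By Lemma \ref{lem:levels}, each term $\abs{Y_s} - \abs{X_s}$ of \eqref{eqn:levels} is a positive integer unless $X_s = Y_s = \emptyset$. These terms sum to at most $1$, so $\abs{Y_t} = \abs{X_t} + 1$, and $X_s = Y_s = \emptyset$ for all $s \neq t$.

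Put $X = X_t$ and $Y = Y_t$. Then $h$ equals $1$ on $Y$, equals $-1$ on $X$, and vanishes elsewhere. By \eqref{eqn:red}, every red edge has a vertex in $Y$ and no vertex in $X$.

\case{1}{$X$ is empty} Then $Y$ is a single vertex. It lies on every red edge, and so on every path of $\cP$.

\case{2}{$X$ is nonempty} Lemma \ref{lem:levels} shows that $\abs{Y} \leq t$, and that each vertex of $X$ has at least $t$ blue neighbors, all of them in $Y$. So $\abs{Y} = t$, $\abs{X} = t - 1$, and all pairs between $X$ and $Y$ are blue edges. No other edge meets $X$. No other blue edge meets $Y$, since $d \leq t - 1$ on $Y$.

Fix $v \in X$. Each of the other $t - 2$ vertices of $X$ is joined to $v$ by a $2$-path with no red edge, and so forms a free non-edge with $v$ by (P1) and (P2). As $f(v) \leq t - 1$, there are no further free non-edges at $v$.

Now let $P \in \cP$ have red edge $yz$, with $y \in Y$ and $z \notin X$. If $z$ were in $Y$, then the third vertex of $P$, being a blue neighbor of $y$ or $z$, would lie in $X$. It would then be adjacent to both $y$ and $z$, which is impossible as $P$ is critical. So $z \notin X \cup Y$, and $vz$ is a non-edge that is not free. By (P2), the path $(v, y, z)$ belongs to $\cP$. It contains the red edge of $P$, so it equals $P$. Thus $v$ lies on $P$.
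\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:equality}]
Suppose that $G$ has a triangle. Then $\cP$ is nonempty, so by Lemma \ref{lem:common} some vertex $v$ lies on all of its paths. The triangle has an edge $ab$, not containing $v$, such that $v$ is adjacent to both or neither of $a$ and $b$: if $v$ is in the triangle, take the opposite edge, and otherwise use the pigeonhole principle. Some path of $\cP$ contains $ab$, and its third vertex must be $v$. But the third vertex of a critical $2$-path through $ab$ is adjacent to exactly one of $a$ and $b$, a contradiction.
\end{proof}

\end{document}
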